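\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hpi}{\mathcal{H}_{\pi}}
\newcommand{\Bpi}{\mathcal{B}_{\pi}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}

\title[The Balian-Low theorem on homogeneous groups]
{A short proof of the Balian-Low theorem on homogeneous groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E25, 22E27, 42C15}
\keywords{Balian-Low theorem, Beurling density, coherent frame, homogeneous group}

\begin{document}

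\begin{abstract}
We give a short proof of the strict density inequalities of Gr\"ochenig,
Romero, Rottensteiner and van Velthoven for coherent frames and Riesz
sequences on a homogeneous group $N$. Its only tools are the orthogonality
relations, Schur's test and an average over balls. The inequalities were
stated for all integrable vectors. We prove them in that generality when
$N/Z(N)$ is abelian or the index set lies in a lattice, and in all other
cases under the usual amalgam condition, which every smooth vector satisfies.
An additional condition is unavoidable for frames: whenever $N/Z(N)$ is
nonabelian, we construct a frame of density zero with an integrable generator.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a nonabelian homogeneous Lie group and put $G=N/Z(N)$. Let
$(\pi,\Hpi)$ be an irreducible unitary representation of $N$, square-integrable
modulo $Z(N)$, with formal dimension $d_\pi$. A vector $g\in\Hpi$ and a discrete
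set $\Lambda\subset G$ generate the coherent system
\[
\pi(\Lambda)g=\{\pi(\lambda)g:\lambda\in\Lambda\}.
\]
If $g$ is suitably localized, the Beurling densities of $\Lambda$ satisfy
\begin{align}
D^-(\Lambda)&\geq d_\pi \quad\text{when $\pi(\Lambda)g$ is a frame,}
\label{eq:introframe}\\
D^+(\Lambda)&\leq d_\pi \quad\text{when $\pi(\Lambda)g$ is a Riesz sequence;}
\label{eq:introriesz}
\end{align}
see \cite{RS,FGHKR}. A Balian-Low type theorem rules out equality.

For Gabor systems with arbitrary index sets, such theorems are proved in
\cite{AFK,GOR}. For homogeneous groups the result is due to Gr\"ochenig, Romero,
Rottensteiner and van Velthoven \cite[Theorem 1.1]{GRRV}. Their proof passes
through coorbit spaces, weak limits of point sets, two Wiener-type lemmas and a
frame with a localized dual. Enstad and van Velthoven \cite{EvV} recently treated
smooth vectors on all simply connected nilpotent Lie groups. They deform the
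representation by means of Kirillov theory, prove by induction that its matrix
coefficients vary continuously in the Schwartz topology, and deduce norm
continuity of associated operators. Both papers quote \eqref{eq:introframe} and
\eqref{eq:introriesz}. Our purpose is to prove the theorem for homogeneous groups
without any of this apparatus.

The hypothesis on $g$ requires some care. Call $g$ \emph{integrable} if
$\int_G|\langle g,\pi(x)g\rangle|\,dx<\infty$. As in \cite{GRRV}, write
$g\in\Bpi$ if moreover
\[
\int_G\,\sup_{u\in B_1}|\langle g,\pi(xu)g\rangle|\,dx<\infty ,
\]
where $B_1$ is the unit ball of $G$. All smooth vectors lie in $\Bpi$.
We write $\rel(\Lambda)$ for the largest number of points of $\Lambda$ in a ball
of radius one.

\begin{theorem}\label{thm:main}
Let $g\in\Hpi$ be integrable and let $\Lambda\subset G$ be discrete. Assume one
of the following:
\begin{enumerate}[\upshape(a)]
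\item $g\in\Bpi$;
\item $G$ is abelian, or $\Lambda$ is contained in a lattice, or
$\sup_{y\in G}\rel(\Lambda y)<\infty$.
\end{enumerate}
Then:
\begin{enumerate}[\upshape(i)]
\item $D^-(\Lambda)>d_\pi$ whenever $\pi(\Lambda)g$ is a frame for $\Hpi$;
\item $D^+(\Lambda)<d_\pi$ whenever $\pi(\Lambda)g$ is a Riesz sequence in $\Hpi$.
\end{enumerate}
\end{theorem}

\begin{corollary}
No vector in $\Bpi$, and so no smooth vector, generates a Riesz basis
$\pi(\Lambda)g$ of $\Hpi$.
\end{corollary}

The statement of \cite[Theorem 1.1]{GRRV} assumes neither (a) nor (b). In that
form it is false.

\begin{theorem}\label{thm:counter}
If $G$ is nonabelian, there are an integrable vector $g\in\Hpi$ and a discrete
set $\Lambda\subset G$ such that $\pi(\Lambda)g$ is a frame for $\Hpi$ and
$D^-(\Lambda)=D^+(\Lambda)=0$.
\end{theorem}

Thus assertion (i) holds for all integrable vectors and all index sets exactly
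when $G$ is abelian. The error in \cite{GRRV} lies in the reduction from
integrable to smooth vectors (Remark~\ref{rem:gap}). The result for smooth
vectors, which is the form quoted in \cite{EvV}, is unaffected and is contained
in Theorem~\ref{thm:main}. One case of the original statement is left undecided
here: \emph{we neither prove nor disprove \textup{(ii)} for an integrable $g$
when both \textup{(a)} and \textup{(b)} fail.} The argument of \cite{GRRV} for
that case relies on the same faulty reduction.

We keep the strategy of \cite{AFK,GOR,GRRV}, which goes back to Beurling
\cite{Beu}: a slightly dilated system is still a frame or a Riesz sequence, but
its density has changed. The simplification is in the proof of this stability.
A lower frame or Riesz bound says that a certain Hermitian kernel is positive.
Up to a small error, positivity can be tested on balls of one fixed radius. After
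such a ball has been translated to the identity, only boundedly many points of
$\Lambda$ matter, and a dilation close to the identity barely moves them.

Testing on balls is an old idea. It is the IMS localization of Schr\"odinger
operators \cite[Chapter 3]{CFKS} and the norm localization of band-dominated
operators \cite{LS,FH}, and Lemma~\ref{lem:local} is a version of it. For related
continuity results on spectral edges and Gabor frame bounds, see \cite{Nen,GRS}.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:stability}
proves stability under dilations. Section~\ref{sec:BL} reproves
\eqref{eq:introframe} and \eqref{eq:introriesz} in a few lines and deduces
Theorem~\ref{thm:main}. The appendix, on which nothing else depends, proves
Theorem~\ref{thm:counter}.

\section{Coherent systems on homogeneous groups}\label{sec:prelim}

\subsection{Homogeneous groups}
The dilations of $N$ preserve the center, so they induce automorphisms $D_r$,
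$r>0$, of the nontrivial nilpotent group $G$. With the usual normalization of
the dilations, $G$ carries a homogeneous norm $|\cdot|$ with
\[
|x^{-1}|=|x|,\qquad |xy|\leq|x|+|y|,\qquad |D_rx|=r|x|;
\]
see \cite{FS,HS}. The balls $B_R(x)=\{y:|x^{-1}y|<R\}$ are open and relatively
compact, and we put $B_R=B_R(e)$. The Haar measure $\mu$, also written $dx$, is
invariant under inversion and under left and right translations. It satisfies
$\mu(B_R(x))=R^Q\mu(B_1)$, where $Q\geq1$ is the homogeneous dimension of $G$.

The Beurling densities of $\Lambda\subset G$ are
\[
D^-(\Lambda)=\liminf_{R\to\infty}\inf_{x\in G}
\frac{\#(\Lambda\cap B_R(x))}{\mu(B_R)},\qquad
D^+(\Lambda)=\limsup_{R\to\infty}\sup_{x\in G}
\frac{\#(\Lambda\cap B_R(x))}{\mu(B_R)} .
\]
Since $D_rB_R(x)=B_{rR}(D_rx)$, we have
\begin{equation}\label{eq:scaling}
D^\pm(D_r\Lambda)=r^{-Q}D^\pm(\Lambda).
\end{equation}

\subsection{Square-integrable representations}
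Using a continuous section $G\to N$, we regard $\pi$ as a strongly continuous map
on $G$ such that $\pi(e)=I$ and $\pi(x)\pi(y)$ is a unimodular multiple of
$\pi(xy)$. Rescaling $\mu$ multiplies $d_\pi$ and $D^\pm$ by the same factor, so
\emph{we assume from now on that $d_\pi=1$}. The orthogonality relations
\cite{MW} then read
\begin{equation}\label{eq:orth}
\int_G\langle f_1,\pi(x)g_1\rangle\langle\pi(x)g_2,f_2\rangle\,dx
=\langle f_1,f_2\rangle\langle g_2,g_1\rangle .
\end{equation}

We also use the standard facts that smooth vectors are dense, and that
$\langle h_1,\pi(\cdot)h_2\rangle$ is a Schwartz function on $G$, for a suitable
section, when $h_1,h_2$ are smooth \cite[Theorem 4.5.11]{CG}. In particular its
modulus is $O((1+|x|)^{-s})$ for every $s$, so smooth vectors belong to $\Bpi$.
These two facts play no role in case (a) of Theorem~\ref{thm:main}.

Fix a unit vector $g$ and write
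\[
g_x=\pi(x)g,\qquad \Phi(x)=|\langle g,g_x\rangle|,\qquad
Vf(x)=\langle f,g_x\rangle .
\]
Then $\Phi\leq1$ and $|\langle g_x,g_y\rangle|=\Phi(x^{-1}y)=\Phi(y^{-1}x)$. By
\eqref{eq:orth}, $V:\Hpi\to L^2(G)$ is an isometry, and its adjoint is
$V^*F=\int_GF(x)g_x\,dx$. Summing $\|Vf\|^2=1$ over an orthonormal basis of the
range of a finite-rank orthogonal projection $P$ gives
\begin{equation}\label{eq:rank}
\rank P=\int_G\|Pg_x\|^2\,dx .
\end{equation}

\subsection{Coherent systems}
The system $\pi(\Lambda)g$ has \emph{Bessel bound} $B$ if
$\sum_\lambda|\langle f,g_\lambda\rangle|^2\leq B\|f\|^2$ for all $f\in\Hpi$.
A system with a finite Bessel bound is a \emph{frame}, respectively a
\emph{Riesz sequence}, with lower bound $A>0$ if
\[
\sum_{\lambda\in\Lambda}|\langle f,g_\lambda\rangle|^2\geq A\|f\|^2,
\qquad\text{respectively}\qquad
\Big\|\sum_{\lambda\in\Lambda}c_\lambda g_\lambda\Big\|^2\geq A\|c\|^2,
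\]
for all $f\in\Hpi$, respectively all $c\in\ell^2(\Lambda)$. Left translation of
$\Lambda$ does not change these bounds.

A Bessel bound $B$ forces
\begin{equation}\label{eq:n}
n(T):=\sup_{x\in G}\#(\Lambda\cap B_T(x))<\infty\qquad(T>0).
\end{equation}
Indeed, $\Phi>1/2$ on a neighborhood $U$ of $e$. Taking $f=g_x$ gives
$\#(\Lambda\cap xU)\leq4B$, and finitely many left translates of $U$ cover $B_T$.

For $H\geq0$ on $G$ put $H^\sharp(x)=\sup_{u\in B_1}H(xu)$. Let
$\Gamma\subset G$ satisfy $\rel(\Gamma)\leq m$. We have
$H(\gamma)\leq H^\sharp$ on $B_1(\gamma)$, and no point lies in more than $m$ of
these balls. Hence
\begin{equation}\label{eq:sumint}
\sum_{\gamma\in\Gamma}H(\gamma)\leq\frac{m}{\mu(B_1)}\int_GH^\sharp(y)\,dy .
\end{equation}
Suppose that $g\in\Bpi$, that is, $\Phi^\sharp\in L^1(G)$. Applying
\eqref{eq:sumint} to $x^{-1}\Gamma$ gives, for all $x\in G$ and $T\geq0$,
\begin{equation}\label{eq:tail}
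\sum_{\gamma\in\Gamma\setminus B_T(x)}\Phi(x^{-1}\gamma)\leq
\tau(T):=\frac{m}{\mu(B_1)}\int_{|y|\geq T-1}\Phi^\sharp(y)\,dy ,
\end{equation}
and $\tau(T)\to0$ as $T\to\infty$. By Schur's test for its Gram matrix,
$\pi(\Gamma)g$ has Bessel bound $\tau(0)$.

\section{Stability of lower bounds}\label{sec:stability}

\subsection{Testing positivity on balls}
Let $\nu$ be either $\mu$ or the counting measure of a countable subset of $G$.
Let $K(x,y)=\overline{K(y,x)}$ be a measurable kernel with
$\sup_x\int|K(x,y)|\,d\nu(y)<\infty$. For $F\in L^2(\nu)$ and $R>0$ set
\[
q(F)=\iint K(x,y)F(y)\overline{F(x)}\,d\nu(y)\,d\nu(x),\qquad
w_R(x)=\min\{1,Q|x|/R\}.
\]

\begin{lemma}\label{lem:local}
Suppose that $R,\eps>0$ satisfy
\begin{align}
&\sup_x\int|K(x,y)|\,w_R(x^{-1}y)\,d\nu(y)\leq\eps, \label{eq:L1}\\
&q(F)\geq-\eps\|F\|^2\quad
\text{whenever $F$ vanishes outside some ball $B_R(z)$.}\label{eq:L2}
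\end{align}
Then $q(F)\geq-2\eps\|F\|^2$ for all $F\in L^2(\nu)$.
\end{lemma}

\begin{proof}
Let $F_z=F\,\mathbf 1_{B_R(z)}$. Since $x\in B_R(z)$ if and only if
$z\in B_R(x)$, Fubini's theorem gives $\int\|F_z\|^2dz=\mu(B_R)\|F\|^2$ and
\[
\frac1{\mu(B_R)}\int_Gq(F_z)\,dz
=\iint\varphi(x,y)K(x,y)F(y)\overline{F(x)}\,d\nu(y)\,d\nu(x),
\]
where $\varphi(x,y)=\mu(B_R(x)\cap B_R(y))/\mu(B_R)$. By \eqref{eq:L2}, the
left-hand side is at least $-\eps\|F\|^2$.

If $t=|x^{-1}y|<R$, then $B_R(x)\cap B_R(y)$ contains $B_{R-t}(x)$, so
$\varphi(x,y)\geq(1-t/R)^Q\geq1-Qt/R$. Thus
$0\leq1-\varphi(x,y)\leq w_R(x^{-1}y)$ for all $x,y$. By \eqref{eq:L1} and
Schur's test, the right-hand side differs from $q(F)$ by at most $\eps\|F\|^2$.
\end{proof}

\subsection{Dilating the index set}

\begin{theorem}\label{thm:stable}
Let $g\in\Bpi$ be a unit vector. If $\pi(\Lambda)g$ is a frame (respectively a
Riesz sequence) with lower bound $A$, then $\pi(D_r\Lambda)g$ is a frame
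(respectively a Riesz sequence) with lower bound $A/2$ for all $r$ sufficiently
close to $1$.
\end{theorem}

\begin{proof}
Let $\eps=A/4$, $r\in[1/2,2]$ and $\Gamma=D_r\Lambda$. With $n$ as in
\eqref{eq:n}, all left translates of $\Lambda$ and $\Gamma$ satisfy
$\rel\leq m:=n(2)$. Hence \eqref{eq:tail} holds for all of them, with a function
$\tau$ independent of $r$. In particular $\pi(\Gamma)g$ has a Bessel bound.

We use two observations. First, for each $z\in G$,
\begin{equation}\label{eq:translate}
z^{-1}\Gamma=D_r\Lambda_z,\qquad\text{where }
\Lambda_z=(D_{1/r}z)^{-1}\Lambda .
\end{equation}
Being a left translate of $\Lambda$, the set $\Lambda_z$ has the same lower bound
$A$ and the same function $n$. Second, by uniform continuity on compact sets,
for each fixed $T$,
\begin{equation}\label{eq:eta}
\eta_T(r):=\sup_{|x|\leq T}\|g_{D_rx}-g_x\|\longrightarrow0\qquad(r\to1).
\end{equation}

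\medskip
\textbf{Case 1.} \emph{(Riesz sequences).}
Let $\nu$ be the counting measure of $\Gamma$ and let
$K(\gamma,\gamma')=\langle g_{\gamma'},g_\gamma\rangle-A\delta_{\gamma,\gamma'}$.
Then
\[
q(c)=\Big\|\sum_{\gamma\in\Gamma}c_\gamma g_\gamma\Big\|^2-A\|c\|^2 .
\]
Since $w_R(e)=0$, the left-hand side of \eqref{eq:L1} is at most
$\tau(0)QT/R+\tau(T)$ for every $T$. So we can fix $R$, independent of $r$, for
which \eqref{eq:L1} holds.

Let $c$ be supported in $B_R(z)$. By \eqref{eq:translate},
\[
\pi(z)^{-1}\sum_{\gamma\in\Gamma}c_\gamma g_\gamma
=\sum_{\lambda\in\Lambda_z\cap B_{2R}}c'_\lambda\,g_{D_r\lambda}
\qquad\text{with }\|c'\|=\|c\|.
\]
This sum has at most $n(2R)$ terms. Comparing it with
$\sum c'_\lambda g_\lambda$ gives
\[
\Big\|\sum_{\gamma\in\Gamma}c_\gamma g_\gamma\Big\|
\geq\Big(\sqrt A-\sqrt{n(2R)}\,\eta_{2R}(r)\Big)\|c\| .
\]
By \eqref{eq:eta}, condition \eqref{eq:L2} holds for $r$ close to $1$.
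Lemma~\ref{lem:local} now yields the lower bound $A-2\eps=A/2$.

\medskip
\textbf{Case 2.} \emph{(Frames).}
Let $\nu=\mu$ and
\[
K(x,y)=\sum_{\gamma\in\Gamma}\langle g_y,g_\gamma\rangle
\langle g_\gamma,g_x\rangle-A\langle g_y,g_x\rangle .
\]
By \eqref{eq:sumint}, $|K(x,y)|\leq\Theta(x^{-1}y)$, where
\[
\Theta(x)=\frac m{\mu(B_1)}\int_G\Phi^\sharp(u)\,\Phi^\sharp(x^{-1}u)\,du+A\Phi(x).
\]
The function $\Theta$ is integrable and independent of $r$. By dominated
convergence we can therefore fix $R$, independent of $r$, for which
\eqref{eq:L1} holds. The quadratic form of $K$ is
\[
q(F)=\sum_{\gamma\in\Gamma}|\langle V^*F,g_\gamma\rangle|^2-A\|V^*F\|^2 .
\]

Let $F$ vanish outside $B_R(z)$, with $\|F\|=1$, and put $f=\pi(z)^{-1}V^*F$.
Then $\|f\|\leq1$ and $f=\int_{B_R}F'(x)g_x\,dx$ with $|F'(x)|=|F(zx)|$. Fix
$T>R$, independent of $F$, $z$ and $r$, such that
$\mu(B_R)\tau(T-R)\leq\eps/2$. The Cauchy--Schwarz inequality and
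\eqref{eq:tail} give
\[
\sum_{\lambda\in\Lambda_z\setminus B_T}|\langle f,g_\lambda\rangle|^2
\leq\int_{B_R}\sum_{\lambda\in\Lambda_z\setminus B_T}\Phi(x^{-1}\lambda)^2\,dx
\leq\frac\eps2 .
\]
Using \eqref{eq:translate}, and then the lower frame bound for $\Lambda_z$, we get
\begin{align*}
q(F)&\geq\sum_{\lambda\in\Lambda_z\cap B_T}
|\langle f,g_{D_r\lambda}\rangle|^2-A\|f\|^2\\
&\geq\sum_{\lambda\in\Lambda_z\cap B_T}|\langle f,g_\lambda\rangle|^2
-A\|f\|^2-2n(T)\eta_T(r)
\ \geq\ -\frac\eps2-2n(T)\eta_T(r).
\end{align*}
By \eqref{eq:eta}, condition \eqref{eq:L2} holds for $r$ close to $1$. Apply
Lemma~\ref{lem:local} to $F=Vh$ with $h\in\Hpi$ arbitrary. Since $V^*F=h$ and
$\|F\|=\|h\|$, we obtain
$\sum_\gamma|\langle h,g_\gamma\rangle|^2\geq(A-2\eps)\|h\|^2=\frac A2\|h\|^2$.
\end{proof}

\section{The Balian-Low theorem}\label{sec:BL}

\subsection{Non-strict density conditions}
The next result is known \cite{FGHKR}. We include the dimension count, which
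follows Ramanathan and Steger \cite{RS}.

\begin{proposition}\label{prop:density}
Let $g\in\Bpi$ be a unit vector. If $\pi(\Lambda)g$ is a frame, then
$D^-(\Lambda)\geq1$. If it is a Riesz sequence, then $D^+(\Lambda)\leq1$.
\end{proposition}

\begin{proof}
Let $A$ be the lower bound, and let $z\in G$ and $R,T>0$.

In the frame case let $S$ be the frame operator. Then
$g_x=\sum_\lambda\langle g_x,g_\lambda\rangle S^{-1}g_\lambda$, and
$\{S^{-1}g_\lambda\}$ has Bessel bound $1/A$. Let $P$ project orthogonally onto
the span of the $S^{-1}g_\lambda$ with $\lambda\in\Lambda\cap B_{R+T}(z)$. For
$x\in B_R(z)$, estimate \eqref{eq:tail} with $m=\rel(\Lambda)$ gives
\[
1-\|Pg_x\|^2=\|g_x-Pg_x\|^2\leq\frac1A
\sum_{\lambda\in\Lambda\setminus B_{R+T}(z)}\Phi(x^{-1}\lambda)^2
\leq\frac{\tau(T)}A .
\]
So $\#(\Lambda\cap B_{R+T}(z))\geq\rank P\geq(1-\tau(T)/A)\,\mu(B_R)$ by
\eqref{eq:rank}.

In the Riesz case let $E=\Lambda\cap B_R(z)$, and let $P$ project orthogonally
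onto the span of $\{g_\lambda\}_{\lambda\in E}$. These vectors form a frame for
their span with lower bound $A$, so
$\|Pg_x\|^2\leq A^{-1}\sum_{\lambda\in E}\Phi(\lambda^{-1}x)^2$. We use this
bound outside $B_{R+T}(z)$, and $\|Pg_x\|\leq1$ inside. Then \eqref{eq:rank}
gives
\[
\#E=\rank P\leq\mu(B_{R+T})+\frac{\#E}A\int_{|x|\geq T}\Phi(x)^2\,dx .
\]

Both estimates are uniform in $z$, and $\mu(B_{R+T})/\mu(B_R)\to1$ as
$R\to\infty$. Let $R\to\infty$ and then $T\to\infty$.
\end{proof}

\subsection{Strict density conditions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\|g\|=1$. Recall that $d_\pi=1$.

\medskip
\textbf{Case (a).} If $\pi(\Lambda)g$ is a frame, then by
Theorem~\ref{thm:stable} so is $\pi(D_r\Lambda)g$ for some $r>1$. By
\eqref{eq:scaling} and Proposition~\ref{prop:density},
\[
D^-(\Lambda)=r^QD^-(D_r\Lambda)\geq r^Q>1 .
\]
For a Riesz sequence we take $r<1$ instead and get $D^+(\Lambda)\leq r^Q<1$.

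\medskip
\textbf{Case (b).} We first check that $\sup_y\rel(\Lambda y)<\infty$ in the
other two situations listed. If $G$ is abelian, then
$\rel(\Lambda y)=\rel(\Lambda)$, which is finite by \eqref{eq:n}. A lattice is
the set of points with integer coordinates of the second kind in a suitable
strong Malcev basis \cite[Theorem 5.1.6]{CG}. Conjugation preserves the last
nonzero coordinate of a point. So if $\Lambda$ lies in a lattice, the elements
$(\lambda y)^{-1}(\lambda'y)$ with $\lambda\neq\lambda'$ avoid a neighborhood of
$e$ that does not depend on $y$, and the claim follows.

Choose a smooth unit vector $h$ with $\langle h,g\rangle\neq0$. By
\eqref{eq:tail} for $h$, the systems $\pi(\Lambda y)h$, $y\in G$, have a common
Bessel bound $C$. By \eqref{eq:orth},
\[
g=\int_GF(y)\pi(y)h\,dy,\qquad
F=\frac{\langle g,\pi(\cdot)g\rangle}{\langle h,g\rangle}\in L^1(G).
\]
Put $\widetilde g=\int_{B_T}F(y)\pi(y)h\,dy$. Then $\widetilde g\in\Bpi$, because
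\[
\sup_{u\in B_1}|\langle\widetilde g,\pi(xu)\widetilde g\rangle|
\leq\|F\|_{L^1}^2\sup_{|y|\geq|x|-2T-1}|\langle h,\pi(y)h\rangle|
\]
decays rapidly in $x$. Minkowski's inequality gives
\[
\Big(\sum_{\lambda\in\Lambda}
|\langle f,\pi(\lambda)(g-\widetilde g)\rangle|^2\Big)^{1/2}
\leq\sqrt C\,\|f\|\int_{|y|\geq T}|F(y)|\,dy .
\]
For large $T$, the coefficient operators of $\pi(\Lambda)g$ and
$\pi(\Lambda)\widetilde g$ are therefore arbitrarily close in norm, and so are
their adjoints. Hence $\pi(\Lambda)\widetilde g$ is again a frame, respectively
a Riesz sequence, and case (a) applies to it.
\end{proof}

\appendix

\section{An integrable vector with a frame of density zero}

The construction perturbs a Parseval frame in which the $k$-th vector of an
orthonormal basis is repeated $m_k$ times with weight $m_k^{-1/2}$. Spreading one
vector over many others in this way is a device from \cite{Bou,FOSZ}. That
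noncommutativity can produce unexpected frames of translates was shown in
\cite{FO}. Coherent frames with $D^-(\Lambda)=0$ were obtained in \cite{BvV}, by
a different method, for solvable groups of exponential growth.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
\textbf{Step 1.} \emph{(Right translation separates nearby points).}
Choose $X,Y$ in the Lie algebra of $G$ with $[X,Y]\neq0$, and put
$p(s,t)=\exp(sX)\exp(tY)$. For fixed $s\neq s'$, both $p(s,t)$ and
\[
p(s',t)^{-1}p(s,t)=\exp\big((s-s')\,e^{-t\ad Y}X\big)
\]
leave every compact set as $t\to\infty$. This is because $\exp$ is a
diffeomorphism and $t\mapsto e^{-t\ad Y}X$ is a nonconstant polynomial.

\medskip
\textbf{Step 2.} \emph{(Construction).}
By Gram--Schmidt, $\Hpi$ has an orthonormal basis $(e_k)_{k\geq1}$ of smooth
vectors. Put
\[
\eps_k=10^{-k},\qquad
M_k=1+\max_{i,j\leq k}\int_G|\langle e_i,\pi(x)e_j\rangle|\,dx .
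\]
Choose positive integers $m_k$ growing so fast that $c_k=m_k^{-1/2}$ satisfies
\[
c_k\leq\eps_k/M_k,\qquad \sum_{j>k}c_j\leq\eps_kc_k .
\]
For each $k$, choose distinct real numbers $s_{k,1},\dots,s_{k,m_k}$ so close to
$0$ that
\[
\|\pi(\exp(s_{k,i}X))e_k-e_k\|\leq\eps_k .
\]
For parameters $t_k$ still to be chosen, define
\begin{gather*}
y_k=\exp(t_kY),\qquad h_k=c_k\,\pi(y_k)^{-1}e_k,\\
\lambda_{k,i}=p(s_{k,i},t_k),\qquad
v_{k,i}=\pi(\lambda_{k,i})(h_1+\dots+h_{k-1}).
\end{gather*}
Suppose that $t_1,\dots,t_{k-1}$ are fixed. Consider the finitely many pairs of
distinct indices $(k,i)$ and $(l,j)$ with $l\leq k$. For each of them,
$\lambda_{l,j}^{-1}\lambda_{k,i}\to\infty$ as $t_k\to\infty$, by Step 1. The
vectors $h_1+\dots+h_{l-1}$, $l\leq k$, are smooth and independent of $t_k$, so
their matrix coefficients vanish at infinity. Hence we can fix $t_k$ so large
that
\begin{equation}\label{eq:choice}
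|\lambda_{l,j}^{-1}\lambda_{k,i}|\geq2k\ \text{ for all these pairs},\qquad
\sum_{\text{these pairs}}|\langle v_{k,i},v_{l,j}\rangle|\leq\eps_k^2 .
\end{equation}
Set $g=\sum_kh_k$ and $\Lambda=\{\lambda_{k,i}:k\geq1,\ 1\leq i\leq m_k\}$.

\medskip
\textbf{Step 3.} \emph{(Integrability and density).}
Since $\mu$ is invariant on both sides,
\[
\int_G|\langle g,\pi(x)g\rangle|\,dx
\leq\sum_{j,k}c_jc_k\int_G|\langle e_j,\pi(y_jxy_k^{-1})e_k\rangle|\,dx
\leq\sum_{j,k}\eps_j\eps_k<\infty .
\]
By \eqref{eq:choice}, $\Lambda$ is discrete, and for each $k$ the balls
$B_k(\lambda_{l,j})$ with $l\geq k$ are pairwise disjoint. Only finitely many
points have $l<k$. Therefore $D^+(\Lambda)\leq1/\mu(B_k)$ for every $k$, and so
$D^+(\Lambda)=0$.

\medskip
\textbf{Step 4.} \emph{(Frame bounds).}
We have $\pi(\lambda_{k,i})h_k=\theta_{k,i}c_k\,\pi(\exp(s_{k,i}X))e_k$ with
$|\theta_{k,i}|=1$. Consequently
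\[
\pi(\lambda_{k,i})g=\theta_{k,i}c_ke_k+v_{k,i}+a_{k,i},\qquad
\|a_{k,i}\|\leq\eps_kc_k+\sum_{j>k}c_j\leq2\eps_kc_k .
\]
Since $m_kc_k^2=1$, the vectors $\theta_{k,i}c_ke_k$ form a Parseval frame. The
vectors $a_{k,i}$ have Bessel bound
$\sum\|a_{k,i}\|^2\leq4\sum\eps_k^2=4/99<1/9$. The Gram matrix of the $v_{k,i}$
has diagonal entries at most $(\sum c_k)^2\leq1/81$. By \eqref{eq:choice}, the
moduli of the remaining entries in any row add up to at most $1/99$. So the
$v_{k,i}$ have Bessel bound $1/81+1/99<1/36$. As $1/3+1/6=1/2$, the triangle
inequality in $\ell^2$ gives
\[
\tfrac12\|f\|\leq
\Big(\sum_{\lambda\in\Lambda}|\langle f,\pi(\lambda)g\rangle|^2\Big)^{1/2}
\leq\tfrac32\|f\|\qquad(f\in\Hpi).\qedhere
\]
\end{proof}

\begin{remark}
Groups to which Theorem~\ref{thm:counter} applies exist. Take the Lie algebra
with basis $X_1,\dots,X_5$ and nonzero brackets $[X_1,X_2]=X_3$ and
$[X_1,X_3]=[X_2,X_4]=X_5$. It admits dilations with weights $1,1,2,2,3$. Its
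center is $\mathbb RX_5$, and the quotient by the center is nonabelian. The form
$X_5^*([\cdot,\cdot])$ is nondegenerate on this quotient, so the representation
associated with $X_5^*$ is square-integrable modulo the center \cite{MW}.
\end{remark}

\begin{remark}\label{rem:gap}
In \cite[Proposition 4.4]{GRRV}, an integrable generator is replaced by a smooth
one by means of the inclusion $L^1*W_R\subset W_R$. Here $W_R$ is the space
normed by $\int_G\sup_{u\in B_1}|F(ux)|\,dx$. This norm is invariant under right
translations, which gives $W_R*L^1\subset W_R$. The inclusion in the other order
would require left translations to be uniformly bounded on $W_R$, and that fails
when $G$ is nonabelian. Theorem~\ref{thm:counter} and
Proposition~\ref{prop:density} show that the frame part of that proposition is
itself false. Condition (b) of Theorem~\ref{thm:main} is a hypothesis under which
such a replacement is valid.
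\end{remark}

\end{document}
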